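\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary}{Corollary}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\arctanh}{\operatorname{arctanh}}

\title[Carath\'eodory completeness and finite compactness]
{Carath\'eodory complete domains which are not finitely compact}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give an explicit bounded domain in $\mathbb C^2$ which is complete for the
Carath\'eodory distance and has a Carath\'eodory ball that is not relatively
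compact. This answers in the negative the old question whether Carath\'eodory
completeness and finite compactness are equivalent for domains in
$\mathbb C^n$, as they are in the plane. For $n\ge3$, we show that the
equivalence fails even for bounded balanced pseudoconvex domains with
$C^\infty$-smooth boundary.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $D\subset\C^n$ be a bounded domain and let $\D$ be the unit disc. For
$x,x'\in D$, put
\[
 c_D^*(x,x'):=\sup\{\,|f(x')|:f\in\OO(D,\D),\ f(x)=0\,\}.
\]
Then $c_D:=\arctanh c_D^*$ is the Carath\'eodory distance; our general
reference is \cite{JP}. Every bounded holomorphic function $F$ on $D$ satisfies
\begin{equation}\label{eq:lip}
 |F(x)-F(x')|\le2\|F\|_D\,c_D^*(x,x'),
\end{equation}
where $\|F\|_D:=\sup_D|F|$. In particular, every $c_D$-Cauchy sequence has a
Euclidean limit in $\overline D$. The domain is called \emph{$c$-complete} if
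this limit always belongs to $D$, and \emph{$c$-finitely compact} if all
$c_D$-balls of finite radius are relatively compact in $D$. Clearly,
\begin{equation}\label{eq:implication}
 D\text{ is $c$-finitely compact}
 \quad\Longrightarrow\quad
 D\text{ is $c$-complete}.
\end{equation}

The corresponding two properties of the Kobayashi distance, or of the Bergman
distance, are equivalent by the Hopf--Rinow theorem. That theorem does not
apply to $c_D$, which need not be inner, and it is an old problem whether
\eqref{eq:implication} can be reversed; see \cite{JPV} and
\cite[Chapter~14]{JP}. The answer is positive for plane domains, by Selby
\cite{Selby} and Sibony \cite{Sibony}, and for pseudoconvex Reinhardt domains
\cite{Zwonek}. Jarnicki, Pflug and Vigu\'e \cite{JPV} found a counterexample
among reducible one-dimensional complex spaces. As far as we know, the problem
has remained open for domains in $\C^n$, $n\ge2$. The known examples of bad
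behaviour of balanced domains \cite{JPbal,Ebal} and of smooth pseudoconvex
domains \cite{Esmooth} do not bear on it: they are not Kobayashi complete, so
they have neither property in \eqref{eq:implication}.

Our first result settles the problem. Set
\[
 S(z):=\exp\Bigl(-\frac{1+z}{1-z}\Bigr),
 \qquad
 E(w):=\prod_{j=1}^\infty\Bigl(1-\frac{4^{-j}}w\Bigr),
\]
for $z\in\D$ and $w\ne0$.

\begin{theorem}\label{thm:two}
Let $D$ be the connected component of
\[
 \bigl\{(z,w)\in\D\times(\D\setminus\{0\}):\ |(w-S(z))E(w)|<1\bigr\}
\]
which contains the graph of $S$. Then $D$ is $c$-complete, but not
$c$-finitely compact.
\end{theorem}

The boundary of this domain is very irregular. The next result shows that
neither smoothness nor circular symmetry restores the equivalence. Recall
that $D$ is \emph{balanced} if $\overline\D\cdot D=D$.

\begin{theorem}\label{thm:smooth}
For every $n\ge3$, there is a bounded balanced pseudoconvex domain
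$D\subset\C^n$ with $C^\infty$-smooth boundary such that:

\emph{(i)} $D$ is $c$-complete;

\emph{(ii)} for some $p\in\partial D$,
\[
 \sup_{\lambda\in\D}c_D(0,\lambda p)<\infty.
\]
\end{theorem}

Thus a single Carath\'eodory ball of $D$ contains a properly embedded disc.
We do not know whether a smooth example exists in $\C^2$. Together with
\cite{Selby,Sibony}, the two theorems give the following.

\begin{corollary}
The implication \eqref{eq:implication} can be reversed for all bounded domains
in $\C^n$ if and only if $n=1$.
\end{corollary}

In both examples, completeness is checked by an elementary criterion. A
sequence $(F_m)\subset\OO(D)$ is called \emph{null} if it is uniformly bounded
and tends to $0$ pointwise, or equivalently locally uniformly, on $D$.

\begin{proposition}\label{prop:criterion}
A bounded domain $D\subset\C^n$ is $c$-complete if and only if, for every
sequence $(x_\nu)\subset D$ converging to a boundary point, there is a null
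sequence $(F_m)$ with
\begin{equation}\label{eq:criterion}
 \limsup_{m\to\infty}\,\sup_\nu|F_m(x_\nu)|>0.
\end{equation}
\end{proposition}

For comparison, $c$-finite compactness means that the left hand side of
\eqref{eq:criterion} can be made equal to $1$ with $\|F_m\|_D\le1$. Hence we
need domains on which bounded holomorphic functions lose a fixed factor near
the boundary, but not more.

The loss is produced by a device resembling one in the work of Edigarian and Nikolov
on non-semipositive boundary points. In \cite[Lemma~11]{EN}, they estimate the
pluricomplex Green function by a disc which returns to the pole at all zeros of
\begin{equation}\label{eq:EN}
 \frac{\alpha-\lambda^N}{1-\alpha\lambda^N},\qquad 0<\alpha<1.
\end{equation}
For large $N$, these zeros are close to the unit circle and none of them is
useful alone, but the product of their moduli is still $\alpha$. We use discs
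which return in this way to a fixed curve or hypersurface instead of a point.

Several other ideas in the proofs have been used before. Gluing discs along
the zeros of Blaschke products is the basis of the example in \cite{JPV},
which is the closest predecessor of Theorem~\ref{thm:two}. Summing rapidly
decreasing plurisubharmonic functions adapted to a sequence of curves is the
method of \cite{FL,Esmooth}, and placing a prescribed compact set in the weakly
pseudoconvex part of a smooth boundary goes back to Sibony; see, e.g.,
\cite{SibonyCorona}.

We write $X\lesssim Y$ if $X\le CY$, where $C$ does not depend on the points,
functions and running indices involved, and $X\asymp Y$ if
$X\lesssim Y\lesssim X$.

\medskip
\noindent\textbf{Outline of the proofs.}
Section~\ref{sec:criterion} derives the completeness criterion from Montel's
theorem.

In Section~\ref{sec:two}, the discs $\{w=4^{-j}\}$ meet the graph of $S$ along
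the zeros of Blaschke products. This keeps their centers in one
Carath\'eodory ball. Deleting one factor of $E$ gives the null sequence.

The domain of Theorem~\ref{thm:smooth} is constructed in
Section~\ref{sec:domain}. It is strongly pseudoconvex outside the cone over a
comb, made of one horizontal disc and countably many vertical discs. The feet
of the vertical discs accumulate, in alternating blocks, at two points.

Section~\ref{sec:poly} constructs null sequences of homogeneous polynomials.
They become small at one of the two accumulation points, and we are free to
choose which one.

In Section~\ref{sec:rotation}, each vertical disc is used to change one digit
of an angle of rotation at a small cost. The costs are summable as long as we
stay at one accumulation point. Visiting both points changes all digits, and
Section~\ref{sec:smooth} deduces Theorem~\ref{thm:smooth}.

\section{Proof of Proposition~\ref{prop:criterion}}\label{sec:criterion}

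Let $(x_\nu)$ be a $c_D$-Cauchy sequence and let $(F_m)$ be null. The set
$\{x_\nu\}$ is totally bounded for $c_D$, and the functions $F_m$ are uniformly
Lipschitz by \eqref{eq:lip}. Hence $F_m\to0$ uniformly on $\{x_\nu\}$, and
\eqref{eq:criterion} fails. This proves that the condition is sufficient.

Conversely, suppose that $(x_\nu)$ converges to a boundary point and that
\eqref{eq:criterion} fails for all null sequences. The set
$\mathcal B:=\{f\in\OO(D):\|f\|_D\le1\}$ is compact and metrizable in the
topology of locally uniform convergence. By our assumption, the map
\[
 \mathcal B\ni f\longmapsto(f(x_\nu))_\nu\in\ell^\infty
\]
is continuous, so its image has a finite $1/l$-net for every $l\ge1$. Choose a
subsequence of the indices $\nu$ along which all members of all these nets
converge. Along it, $f(x_\nu)$ converges uniformly in $f\in\mathcal B$. Thus
$(x_\nu)$ has a $c_D$-Cauchy subsequence, and $D$ is not $c$-complete.

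\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

Put $\varepsilon_j:=4^{-j}$ and $\Psi(z,w):=(w-S(z))E(w)$. Since $S$ maps
$(0,1)$ onto $(0,1/e)$, every disc $\D\times\{\varepsilon_j\}$ meets the graph
of $S$. The function $\Psi$ vanishes on these discs, so they lie in $D$.

\smallskip
\noindent\emph{A non-compact ball.}
The inner function
\[
 B_j:=\frac{S-\varepsilon_j}{1-\varepsilon_jS}
\]
extends holomorphically across $\partial\D\setminus\{1\}$ and has the non-zero
radial limit $-\varepsilon_j$ at $1$. It therefore has no singular factor, that
is, it is a Blaschke product. Its zeros are simple because $S'$ does not
vanish.

Let $f\in\OO(D,\D)$ vanish at $(0,1/e)=(0,S(0))$. The function
\[
 z\longmapsto f(z,\varepsilon_j)-f(z,S(z))
\]
is bounded by $2$ on $\D$ and vanishes at the zeros of $B_j$. Hence it is
bounded by $2|B_j|$. Taking $z=0$, we get
\[
 c_D^*\bigl((0,1/e),(0,\varepsilon_j)\bigr)\le2|B_j(0)|<\frac2e<1,
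 \qquad j\ge1.
\]
Since $(0,\varepsilon_j)\to(0,0)\notin D$, the domain is not $c$-finitely
compact.

\smallskip
\noindent\emph{A null sequence.}
Set
\[
 E_j(w):=\prod_{\mu\ne j}\Bigl(1-\frac{\varepsilon_\mu}w\Bigr),
 \qquad
 M_j:=\prod_{\mu<j}\frac{\varepsilon_\mu}{\varepsilon_j}=4^{j(j-1)/2},
\]
and
\[
 R_j:=\Bigl\{\frac{\varepsilon_j}2\le|w|\le2\varepsilon_j\Bigr\},
 \qquad
 U_j:=\Bigl\{\Bigl|1-\frac{\varepsilon_j}w\Bigr|\le\frac1{2j}\Bigr\}
 \subset R_j.
\]
The annuli $R_j$ cover $\{0<|w|\le1/2\}$. We have
\[
 |E_j(w)|=M_j\Bigl|\frac{\varepsilon_j}w\Bigr|^{j-1}
 \prod_{\mu<j}\Bigl|1-\frac w{\varepsilon_\mu}\Bigr|
 \prod_{\mu>j}\Bigl|1-\frac{\varepsilon_\mu}w\Bigr|.
\]
On $R_j$, the factor with index $\mu$ differs from $1$ by at most
$2\cdot4^{-|\mu-j|}$, so both products are comparable with $1$. Consequently,
\begin{equation}\label{eq:E}
 |E_j|\asymp M_j\quad\text{on }U_j,
 \qquad
 |E|\gtrsim\frac{M_j}{j2^j}\quad\text{on }R_j\setminus U_j.
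\end{equation}
Define
\[
 F_j(z,w):=\frac{(w-S(z))E_j(w)}{M_j},\qquad (z,w)\in D.
\]
By \eqref{eq:E},
\begin{equation}\label{eq:F}
 |F_j(z,w)|\asymp|w-S(z)|\le2,\qquad w\in U_j.
\end{equation}
If $w\notin U_j$, then $|F_j|\le2j|\Psi|/M_j\le2j/M_j$. A fixed $w$ belongs to
finitely many $U_j$. Thus $(F_j)$ is null.

\smallskip
\noindent\emph{Completeness.}
Let $x_\nu=(z_\nu,w_\nu)$ be a $c_D$-Cauchy sequence. The functions $z$, $w$
and $\Psi$ map $D$ into $\D$, so their values at $x_\nu$ converge in $\D$. Let
$(z_*,w_*)\in\D^2$ be the limit of $x_\nu$. If $w_*\ne0$, then
$|\Psi(z_*,w_*)|<1$. The limit then belongs to the open set in the statement
and to the closure of its component $D$, hence to $D$.

Suppose that $w_*=0$. Then
\[
 |w_\nu-S(z_\nu)|\to|S(z_*)|>0,
\]
and $|\Psi|<1$ shows that $E(w_\nu)$ is bounded. Since $M_j/(j2^j)\to\infty$,
it follows from \eqref{eq:E} that $w_\nu\in U_{j_\nu}$ for large $\nu$, where
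$j_\nu\to\infty$. By \eqref{eq:F}, the numbers $|F_{j_\nu}(x_\nu)|$ are
eventually bounded away from $0$. Hence \eqref{eq:criterion} holds, which was
shown in Section~\ref{sec:criterion} to be impossible for a Cauchy sequence.
This proves Theorem~\ref{thm:two}.

\section{Construction of the smooth domain}\label{sec:domain}

Let $n\ge3$. We write the points of $\C^{n-1}$ as $y=(a,b,y')$, where
$a,b\in\C$ and $y'$ is absent if $n=3$, and we put
\[
 \omega(y):=\tfrac12\log(1+|y|^2).
\]
For $j\ge1$, set
\[
 K_j:=\lceil j^{1/3}\rceil,\qquad k_j:=K_1\cdots K_j,\qquad
 \theta_j:=1/k_j,\qquad N_j:=j^8.
\]
Since $k_j\ge(j!)^{1/3}$,
\begin{equation}\label{eq:fast}
 \sum_{j\ge3}\theta_{j-2}e^{Cj}<\infty\qquad\text{for every }C>0.
\end{equation}
From now on, $j\ge j_0:=2^{r_0}$. The integer $r_0\ge4$ is taken so large that
$2\pi K_j\le j/2$ for all such $j$. It will be increased in
Lemmas~\ref{lem:weight} and~\ref{lem:digits}; the constants which determine
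these two choices do not depend on $r_0$.

Divide the indices into the blocks $I_r:=\{j:2^r\le j<2^{r+1}\}$, $r\ge r_0$,
and put
\[
 q_r:=\frac{(-1)^r}2,\qquad a_j:=q_r+\frac1{j^2}\quad\text{for }j\in I_r.
\]
The set $A:=\{\pm1/2\}\cup\{a_j:j\ge j_0\}$ is compact in $(-1,1)$, and
\begin{equation}\label{eq:separation}
 |a-a_j|\ge j^{-3},\qquad a\in A\setminus\{a_j\}.
\end{equation}
Define the comb and its vertical discs by
\[
 \begin{aligned}
 \Gamma&:=\{(a,0,0):|a|\le1\}\cup\{(a,b,0):a\in A,\ |b|\le1\},\\
 \Delta_j&:=\{(a_j,b,0):|b|\le1\}.
 \end{aligned}
\]
Consider the polynomials
\[
 g_j(y):=b\Bigl(1-\frac{(a-a_j)^2}4\Bigr),\qquad
 t_j:=2e^jg_j^{N_j},\qquad P_j:=1-t_j.
\]
On $\Delta_j$ we have $P_j=1-2e^jb^{N_j}$, whose zeros are those of
\eqref{eq:EN} with $\alpha=e^{-j}/2$. On the other vertical discs,
\eqref{eq:separation} gives $|t_j|\le2\exp(j-j^2/4)$. Since $t_j=0$ for $b=0$,
we obtain
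\begin{equation}\label{eq:small}
 |t_j|\le e^{-j}\qquad\text{on }\Gamma\setminus\Delta_j.
\end{equation}

Fix a convex function $\chi\in C^\infty(\R)$ with $\chi(x)=-1$ for $x\le-2$
and $\chi(x)=x$ for $x\ge0$, and put $\chi(-\infty):=-1$. Then
$0\le\chi'\le1$ and $\max\{x,-1\}\le\chi(x)\le\max\{x,0\}$. Set
\[
 Z_j:=\bigl((a-a_j)t_j,\ e^{-2j}t_j\bigr):\C^{n-1}\to\C^2
\]
and
\[
 \psi_j:=\chi(\log|e^jP_j|)-j,\qquad \beta_j:=\chi(\log|Z_j|)+1.
\]
These functions are smooth and plurisubharmonic, and
\begin{equation}\label{eq:lower}
 \psi_j\ge\max\{\log|P_j|,-j-1\},\qquad
 \beta_j\ge\max\{\log|Z_j|,0\}.
\end{equation}
By \eqref{eq:small} and the formula for $t_j$ on $\Delta_j$, we have
$|Z_j|\le3e^{-j}<e^{-2}$ on $\Gamma$. Hence
\begin{equation}\label{eq:exact}
 \beta_j=0\quad\text{on }\Gamma,
 \qquad
 \psi_j=\log|P_j|\quad\text{if }|P_j|\ge e^{-j}.
\end{equation}

\begin{lemma}\label{lem:weight}
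The function
\[
 \phi:=\sum_{j\ge j_0}(\theta_j\psi_j+\theta_{j-2}\beta_j)
\]
is $C^\infty$-smooth and plurisubharmonic on $\C^{n-1}$, and $\phi=0$ for
$b=0$. If $r_0$ is sufficiently large, then $|\phi|\le(1+\omega)/8$.
\end{lemma}

\begin{proof}
The $g_j$ are cubic polynomials with uniformly bounded coefficients, so
\[
 |\psi_j|+|\beta_j|\lesssim N_j(1+\omega).
\]
By \eqref{eq:fast}, the series converges locally uniformly and satisfies the
stated bound for large $r_0$. All its terms vanish for $b=0$.

It remains to estimate derivatives. Fix a ball in $\C^{n-1}$ and $l\ge1$, and
let $\nabla^l$ stand for any real partial derivative of order $l$. The
function $\nabla^l(g_j^{N_j})$ is a sum of terms $g_j^{N_j-\mu}$,
$\mu\le\min\{l,N_j\}$, with coefficients bounded on the ball by $C_lN_j^l$.
Moreover,
\[
 2e^j|g_j|^{N_j-\mu}\le2^{l+1}e^j\max\{|g_j|,1/2\}^{N_j}\le2^l(1+|t_j|).
\]
Thus $|\nabla^lt_j|\le C_lN_j^l(1+|t_j|)$. Let $W$ be either $e^jP_j$ or $Z_j$.
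In both cases $1+|t_j|\le2e^{2j}(1+|W|)$. Since $N_j^l\le C_le^j$, it follows
that
\[
 |\nabla^lW|\le C_le^{4j}(1+|W|).
\]
The derivatives of order $\mu\ge1$ of $\zeta\mapsto\chi(\log|\zeta|)$, on $\C$
or on $\C^2$, are $O((1+|\zeta|)^{-\mu})$. The chain rule now gives
\[
 |\nabla^l\psi_j|+|\nabla^l\beta_j|\le C_le^{4lj}
\]
on the ball. By \eqref{eq:fast}, the series converges there with all its
derivatives.
\end{proof}

\begin{lemma}\label{lem:potential}
There is a smooth plurisubharmonic function $\Phi$ on $\C^{n-1}$, strictly
plurisubharmonic outside $\Gamma$, such that $\Phi=\phi$ on $\Gamma$,
$\Phi=\omega-3$ outside a compact set, and
\begin{equation}\label{eq:Phi}
 \Phi-\phi\ge\max\{0,\ \omega/2-4\}.
\end{equation}
\end{lemma}

\begin{proof}
The compact set $\Gamma$ is polynomially convex. Indeed, its hull lies in
$\overline\D^2\times\{0\}$. If $(a^0,b^0,0)$ belongs to this bidisc but not to
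$\Gamma$, then $a^0\notin A$ and $b^0\ne0$. Runge's theorem gives a polynomial
$R$ with $|R|\le1$ on $A$ and $|b^0R(a^0)|>1$, and $bR(a)$ separates the point
from $\Gamma$.

Hence there is a smooth plurisubharmonic function $v\ge0$ which vanishes on
$\Gamma$ and is strictly plurisubharmonic elsewhere; cf.\
\cite[Theorem~1.3.8]{Stout}. To obtain it, cover the complement of $\Gamma$ by
countably many sets $\{v_\mu>0\}$, where
\[
 v_\mu=|R_\mu|^2+\eta_\mu|y|^2-1
\]
is negative on $\Gamma$, $R_\mu$ is a polynomial and $\eta_\mu>0$. Then take
$v=\sum\delta_\mu\kappa(v_\mu)$, where $\kappa$ is smooth and convex,
$\kappa=0$ on $(-\infty,0]$, $\kappa'>0$ on $(0,\infty)$, and the
$\delta_\mu>0$ decrease fast enough. We may assume that $v\le1$ on
$\{\omega\le7\}$.

The regularized maximum
\[
 \mathcal M(x_1,x_2):=x_2+1+\chi(x_1-x_2-1)
\]
is at least $\max\{x_1,x_2\}$, with equality if $|x_1-x_2|\ge1$. Put
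\[
 \Phi:=
 \begin{cases}
 \mathcal M(\phi+v,\omega-3),&\omega<7,\\
 \omega-3,&\omega>6.
 \end{cases}
\]
The definitions agree on the overlap, because $\phi+v\le2$ there. The Levi form
of $\Phi$ dominates a convex combination of those of $\phi+v$ and $\omega$,
which proves the assertions on plurisubharmonicity. On $\Gamma$ we have
$\omega<1$, $\phi\ge-1/4$ and $v=0$, so $\Phi=\phi$. Finally,
$\Phi\ge\max\{\phi,\omega-3\}$ everywhere and $\phi\le(1+\omega)/8$, which gives
\eqref{eq:Phi}.
\end{proof}

For $z\in\C^n$ with $z_1\ne0$, put
\[
 \pi(z):=(z_2/z_1,\ldots,z_n/z_1),\qquad h(z):=|z_1|e^{\Phi(\pi(z))}.
\]
If $|z_1|/|z|$ is small, then $h(z)=e^{-3}|z|$, and we use this formula also for
$z_1=0$. Then $h(\lambda z)=|\lambda|h(z)$, and $\log h$ is smooth and
plurisubharmonic on $\C^n\setminus\{0\}$. In the rest of the paper,
\[
 D:=\{z\in\C^n:h(z)<1\}.
\]
This is a bounded balanced pseudoconvex domain. Its boundary is
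$C^\infty$-smooth, since the radial derivative of $h$ does not vanish. For the
same reason, the kernel $\C z$ of $d\pi(z)$ is transversal to
$T_z^{\C}\partial D$. Therefore $\partial D$ is strongly pseudoconvex outside
\[
 \Sigma:=\{z\in\partial D:z_1\ne0,\ \pi(z)\in\Gamma\}.
\]

\section{Homogeneous polynomials}\label{sec:poly}

\begin{lemma}\label{lem:power}
For every $j\ge j_0$, $y^0\in\C^{n-1}$ and integer $d\ge1$, there is a
polynomial $R$ such that
\[
 |R|\le e^{d\psi_j}\quad\text{on }\C^{n-1},
 \qquad |R(y^0)|\ge e^{d\psi_j(y^0)-2}.
\]
\end{lemma}

\begin{proof}
Put $x_0:=\log|e^jP_j(y^0)|$. If $x_0\le-2$, take the constant $e^{-d(j+1)}$.
If $x_0\ge0$, take $P_j^d$. Otherwise let $l:=\lfloor d\chi'(x_0)\rfloor$, so
that $0\le l\le d$. The function $d\chi(x)-lx$ is non-increasing for $x\le-2$
and non-decreasing for $x\ge0$. Hence it attains its minimum $m_0$ on $[-2,0]$.
It is convex, and its derivative at $x_0$ lies in $[0,1)$. Thus
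$m_0\ge d\chi(x_0)-lx_0-2$, and
\[
 R:=e^{m_0-dj}(e^jP_j)^l
\]
has the required properties.
\end{proof}

\begin{lemma}\label{lem:null}
For every $\xi\in\Sigma$, there is a null sequence on $D$ consisting of
homogeneous polynomials whose moduli at $\xi$ are bounded away from $0$.
\end{lemma}

\begin{proof}
Let $y^0=(a^0,b^0,0):=\pi(\xi)$, and choose $q\in\{\pm1/2\}$ with $q\ne a^0$. We
let $m$ run through the large integers of the form $2^r-1$ with $q_r=q$. Then
$m+1,m+2\in I_r$, and hence
\begin{equation}\label{eq:away}
 |a^0-a_j|\ge|a^0-q|/2>0,\qquad j=m+1,m+2.
\end{equation}
The point $y^0$ lies in at most one disc $\Delta_j$, and we may assume that the
index of this disc is at most $m$.

Put $\gamma_j:=k_m\theta_j$. For $j\le m$ this is a positive integer. Let
$R_j:=P_j^{\gamma_j}$ if $y^0\notin\Delta_j$; if $y^0\in\Delta_j$, let $R_j$ be
given by Lemma~\ref{lem:power} with $d=\gamma_j$. Define
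\[
 Q_m:=\prod_{j=j_0}^mR_j\cdot\prod_{j=m+1}^{m+2}(a-a_j)P_j.
\]

\smallskip
\noindent\emph{The upper bound.}
For $j\le m$ we have $|R_j|\le e^{\gamma_j\psi_j}$. For $j=m+1,m+2$ we claim
that
\begin{equation}\label{eq:middle}
 |(a-a_j)P_j|\le(2+|a|)\,e^{\gamma_j\psi_j+\beta_j}.
\end{equation}
Here $0<\gamma_j<1$. If $|P_j|\le1$, then \eqref{eq:lower} gives
$|P_j|\le|P_j|^{\gamma_j}\le e^{\gamma_j\psi_j}$. If $|P_j|>1$, then $\psi_j>0$
and
\[
 |(a-a_j)P_j|\le|a-a_j|+|Z_j|\le(2+|a|)\,e^{\beta_j}.
\]
This proves \eqref{eq:middle}. Note that, for these two indices, the
coefficient $k_m\theta_{j-2}$ of $\beta_j$ in $k_m\phi$ is at least $1$.

For $j\ge m+3$, the inequalities $K_{j-2}K_{j-1}K_j\ge j-2$ and $K_\mu\ge2$,
$\mu>m$, give $\gamma_j\le2^{m+3-j}/(j-2)$. By \eqref{eq:lower},
\[
 \sum_{j\ge m+3}\gamma_j\psi_j\ge-\sum_{j\ge m+3}\gamma_j(j+1)\ge-4.
\]
All $\beta_j$ are non-negative. Combining these estimates, we get
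\[
 |Q_m|\le e^4(2+|a|)^2e^{k_m\phi}\lesssim e^{2\omega+k_m\phi}.
\]
Since $k_m\ge4$, \eqref{eq:Phi} yields $k_m(\Phi-\phi)\ge2\omega-16$. Hence
\begin{equation}\label{eq:Q}
 |Q_m|\lesssim e^{k_m\Phi}\qquad\text{on }\C^{n-1}.
\end{equation}
In particular, $\deg Q_m\le k_m$. Thus $F_m(z):=z_1^{k_m}Q_m(\pi(z))$ is a
homogeneous polynomial, and \eqref{eq:Q} says that $|F_m|\lesssim h^{k_m}$. So
$(F_m)$ is null on $D$.

\smallskip
\noindent\emph{The lower bound.}
If $y^0\notin\Delta_j$, then \eqref{eq:small} and \eqref{eq:exact} give
$\psi_j(y^0)=\log|P_j(y^0)|\in[-1,1]$. This applies to all $j>m$, and
$\sum_{j>m}\gamma_j\le1$. Moreover, all $\beta_j$ vanish at $y^0$, and
$\Phi(y^0)=\phi(y^0)$. Therefore
\[
 k_m\Phi(y^0)\le\sum_{j=j_0}^m\gamma_j\psi_j(y^0)+1
 \le\sum_{j=j_0}^m\log|R_j(y^0)|+3.
\]
Since $h(\xi)=1$, we conclude from \eqref{eq:away} that
\[
 |F_m(\xi)|=|Q_m(y^0)|\,e^{-k_m\Phi(y^0)}\ge\frac{|a^0-q|^2}{4e^5}.
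 \qedhere
\]
\end{proof}

\section{Estimates for rotations}\label{sec:rotation}

Put $p(a):=(1,a,0,\ldots,0)\in\C^n$. Since $\Phi(a,0,0)=0$ for $|a|\le1$, we have
\begin{equation}\label{eq:horizontal}
 p(a)\in\partial D,\qquad \lambda p(a)\in D,\qquad a,\lambda\in\D.
\end{equation}
Fix $f\in\OO(D,\D)$ and $\lambda\in\D$, and set
\[
 f_a(s):=f\bigl(\lambda e^{2\pi is}p(a)\bigr),\qquad a\in\D,\quad s\in\R.
\]
All constants in this section are absolute.

\begin{lemma}\label{lem:step}
Let $j\in I_r$, $q=q_r$ and $s\in\R$. Let $l$ be an integer with
$0\le l\le K_j$, and put $\tau:=l/K_j$. Then
\begin{align}
 |f_q(s+l\theta_j)-f_q(s)|&\lesssim j^{-2/3},\label{eq:first}\\
 |f_q(s+l\theta_j)-(1-\tau)f_q(s)-\tau f_q(s+\theta_{j-1})|
 &\lesssim j^{-4/3}.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:horizontal}, $a\mapsto f_a(s)$ is a holomorphic self-map of $\D$.
Hence $|f_{a_j}-f_q|\lesssim j^{-2}$ on $\R$, and it is enough to prove both
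estimates for $f_{a_j}$.

By \eqref{eq:small}, the series of principal logarithms
\[
 L(b):=\sum_{\mu\ge j_0,\ \mu\ne j}\theta_\mu\log P_\mu(a_j,b,0)
\]
defines a holomorphic function on $\D$ with $L(0)=0$. By \eqref{eq:exact},
\[
 \Phi=\theta_j\psi_j+\re L(b)\qquad\text{at }(a_j,b,0),\quad b\in\D.
\]
For $\sigma\in\C$ with $|\sigma|<j$, consider the $N_j$ roots $b$, counted with
multiplicity, of the equation $P_j(a_j,b,0)=e^{-\sigma}$, that is,
\begin{equation}\label{eq:roots}
 2e^jb^{N_j}=1-e^{-\sigma}.
\end{equation}
They lie in $\D$. Since $|e^{-\sigma}|>e^{-j}$, we have $\psi_j=-\re\sigma$ at
each of them. Therefore the points
\[
 X(\sigma,b):=\lambda e^{2\pi is+\theta_j\sigma-L(b)}\,(1,a_j,b,0,\ldots,0)
\]
satisfy $h(X(\sigma,b))=|\lambda|<1$. Let
\[
 u(\sigma):=\frac1{N_j}\sum_bf\bigl(X(\sigma,b)\bigr),\qquad|\sigma|<j,
\]
where the sum is over the roots of \eqref{eq:roots}. This function is
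continuous, and holomorphic outside $2\pi i\Z$. Hence it is holomorphic, and
$|u|<1$. At $\sigma=2\pi il$ all the roots are equal to $0$, so
\[
 u(2\pi il)=f_{a_j}(s+l\theta_j),\qquad 0\le l\le K_j.
\]

The segment $[0,2\pi iK_j]$ lies in $\{|\sigma|\le j/2\}$, where Cauchy's
estimates give $|u'|\le2/j$ and $|u''|\le8/j^2$. Thus the oscillation of $u$ on
this segment is $O(K_j/j)$, and $u$ differs from its linear interpolant by
$O(K_j^2/j^2)$. Since $K_j\theta_j=\theta_{j-1}$ and $K_j\asymp j^{1/3}$, the
lemma follows.
\end{proof}

The errors in \eqref{eq:first} are not summable, whereas those in
\eqref{eq:second} are. We therefore use \eqref{eq:first} only once in each
block.

\begin{lemma}\label{lem:digits}
Let $r_0$ be sufficiently large and put $p_\pm:=p(\pm1/2)$. Then every
$s\in[0,\theta_{j_0-1}]$ can be written as $s=s_++s_-$, where
\[
 c_D^*\bigl(\lambda p_\pm,\lambda e^{2\pi is_\pm}p_\pm\bigr)\le\frac12
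 \qquad\text{for all }\lambda\in\D.
\]
\end{lemma}

\begin{proof}
Fix $r\ge r_0$ and let $q=q_r$. For $j\in I_r$, put
\[
 G_j:=\theta_j\Z\cap[0,\theta_{2^r-1}],
 \qquad
 d_j:=\sup_{x\in\R,\ \eta\in G_j}|f_q(x+\eta)-f_q(x)|.
\]
By \eqref{eq:first}, $d_{2^r}\lesssim2^{-2r/3}$. If $j>2^r$, every $\eta\in G_j$
has the form $\eta'+l\theta_j$, where $0\le l\le K_j$ and both $\eta'$ and
$\eta'+\theta_{j-1}$ belong to $G_{j-1}$. Applying \eqref{eq:second} at
$x+\eta'$, we obtain
\[
 d_j\le d_{j-1}+Cj^{-4/3}.
\]
Summation over the block gives
\begin{equation}\label{eq:block}
 d_{2^{r+1}-1}\le C_02^{-r/3}
\end{equation}
with an absolute constant $C_0$. Choose $r_0$ so that
$C_0\sum_{r\ge r_0}2^{-r/3}\le1/2$.

Expand $s$ in the mixed base $(K_j)$:
\[
 s=\sum_{j\ge j_0}l_j\theta_j,\qquad l_j\in\{0,\ldots,K_j-1\}.
\]
Since $(K_j-1)\theta_j=\theta_{j-1}-\theta_j$, the block sum
$\eta_r:=\sum_{j\in I_r}l_j\theta_j$ belongs to $G_{2^{r+1}-1}$. Put
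\[
 s_+:=\sum_{r\text{ even}}\eta_r,\qquad s_-:=\sum_{r\text{ odd}}\eta_r.
\]
Adding the $\eta_r$ of one parity one at a time, and using \eqref{eq:block} and
the continuity of $f_{\pm1/2}$, we get
\[
 |f_{\pm1/2}(s_\pm)-f_{\pm1/2}(0)|\le\frac12.
\]
The numbers $s_\pm$ do not depend on $f$ or $\lambda$. Taking the supremum over
$f$ proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:smooth}}\label{sec:smooth}

We use the following theorem of Hakim and Sibony \cite{HS}: if $\xi$ is a
strongly pseudoconvex boundary point of a bounded pseudoconvex domain $D$ with
$C^\infty$-smooth boundary, then there is $g\in\OO(D)\cap C(\overline D)$ with
$g(\xi)=1$ and $|g|<1$ on $\overline D\setminus\{\xi\}$.

For part \emph{(i)}, let $(x_\nu)\subset D$ converge to $\xi\in\partial D$. If
$\xi\notin\Sigma$, put $F_m:=g^m$ with $g$ as above. If $\xi\in\Sigma$, take the
polynomials of Lemma~\ref{lem:null}. In both cases $(F_m)$ is a null sequence
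of functions continuous on $\overline D$, and
\[
 \sup_\nu|F_m(x_\nu)|\ge|F_m(\xi)|
\]
is bounded away from $0$. By Proposition~\ref{prop:criterion}, $D$ is
$c$-complete.

For part \emph{(ii)}, take $p:=p_+$. Let $\lambda\in\D$, and let
$s=s_++s_-\in[0,\theta_{j_0-1}]$ be as in Lemma~\ref{lem:digits}. Consider the
chain
\[
 \lambda p_+,\quad
 \lambda e^{2\pi is_+}p_+,\quad
 \lambda e^{2\pi is_+}p_-,\quad
 \lambda e^{2\pi is}p_-,\quad
 \lambda e^{2\pi is}p_+.
\]
By that lemma, the first and third steps have $c_D$-length at most
$\arctanh\frac12$. By \eqref{eq:horizontal}, the second and fourth have length
at most $c_\D(-\frac12,\frac12)=2\arctanh\frac12$. Hence
\[
 c_D(\lambda p,\lambda e^{2\pi is}p)\le6\arctanh\tfrac12=3\log3.
\]
Every number in $[0,1]$ is a sum of $k_{j_0-1}$ numbers from
$[0,\theta_{j_0-1}]$. Therefore
\[
 c_D(\lambda p,\zeta\lambda p)\le C_1:=3k_{j_0-1}\log3,
 \qquad\lambda\in\D,\quad|\zeta|=1.
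\]
Now let $f\in\OO(D,\D)$ vanish at $\lambda p$. Then
$|f(\zeta\lambda p)|\le\tanh C_1$ for $|\zeta|=1$. Since $D$ is balanced, the
maximum principle gives $|f(0)|\le\tanh C_1$. Thus
\[
 c_D(0,\lambda p)\le C_1,\qquad\lambda\in\D,
\]
which proves Theorem~\ref{thm:smooth}.

\end{document}
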